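# Joint Sensing and Power Allocation in Geometric Networks: A Polynomial-Time Approximation Scheme

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximizing the weighted sum of the throughputs of interfering users is the basic problem of multiuser power control. It is also the basic problem of cognitive radio design, where the sensing parameters are optimized too. It is nonconvex and NP-hard, and is usually replaced by a game or by a search for a stationary point.

We prove that it has a polynomial-time approximation scheme under two conditions. The cross gains follow a path-loss law whose exponent exceeds the dimension, and every link can reach some fixed positive signal-to-noise ratio. The number of carriers is fixed. The number of users, their weights, their density, the ratio of link lengths and the strength of the interference are arbitrary. The best earlier guarantees known to us deteriorate with the number of users or with the ratio of link lengths. The main tool is a locality theorem for power control. We also obtain a constant-factor approximation for weighted link selection with hard thresholds, and we show that the signal-to-noise condition cannot be removed unless P = NP.

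## 1 Introduction

The secondary users of a cognitive radio network choose how to sense the spectrum and how to spread their power over it. A designer would like these choices to maximize the throughput of the network. Scutari and Pang [1] observe that this problem is NP-hard. They study a game in its place, and prove that an equilibrium exists and can be computed when interference is weak. This leaves the original question open: can a nearly optimal operating point be computed efficiently, however strong the interference?

For arbitrary gain matrices the problem encodes maximum independent set [2]. The gains of a physical network, however, are tied to the positions of its terminals. We show that under the standard path-loss law the answer is yes.

### 1.1 Motivation and related work

The algorithms for weighted sum-rate maximization in the signal processing literature [3] mostly either converge to stationary points [4] or search globally in exponential time [5].

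Worst-case guarantees come from work on the geometric signal-to-interference-plus-noise ratio (SINR) model. Let $Q$ be the number of links and $\Delta$ the ratio of the longest to the shortest. With power control and a fixed SINR threshold, selecting the largest number of links is NP-hard even in the plane [6] and has a constant-factor approximation [7]. For the weighted problems, the best approximation factors we know are:

- $O(\log^*\Delta)$ for a fixed threshold [9];
- $O(\log Q)$ when rates depend on the SINR [8];
- $O(\log\log\Delta)$ with rate control [10].

These results hold in more general metrics than ours. We know of no earlier constant-factor guarantee for the weighted problems.

### 1.2 Main contributions

Our main result, Theorem 1, gives the factor $1-\varepsilon$ in polynomial time for every $\varepsilon>0$. It covers Shannon rates, power budgets, spectral masks, and the sensing model and individual interference constraints of [1].

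The difficulty is that links of very different lengths interact, and that small errors in the interference add up over unboundedly many length scales. Theorem 6 resolves this. It says that distances may be stretched *arbitrarily*, provided those near each link are almost preserved. Any SINR targets attainable after the stretching are almost attainable before it. We use this freedom to make the network resemble a tree, and then apply dynamic programming.

Several ingredients are borrowed. Shifting and hierarchical dynamic programming come from [11, 12, 13], and the aggregation of far fields from the multipole method [14]. Processing links in order of size follows [7]. The bound on walk sums in Lemma 11 is in the spirit of [15].

Sections 2 and 3 give the model and the results. Section 4 contains the structural analysis and Section 5 the algorithm. The longer proofs are in Appendices A–E.

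## 2 System Model

There are $Q$ users and $N$ carriers. User $q$ has a transmitter $s_q$ and a receiver $r_q$. These *terminals* are $2Q$ distinct rational points of $\mathbb R^\nu$. We write $l_q=|s_q-r_q|$.

### 2.1 The sensing phase

User $q$ picks a sensing setting $z_q$ from a finite list. The setting determines a weight $w_q(z_q)\ge0$ and a set $\mathcal P_q(z_q)\subseteq[0,1]^N$ of allowed power vectors. This set is cut out by linear inequalities with nonnegative coefficients.

In [1], a setting is a sensing time $\tau$ and a false alarm rate $P^{\rm fa}$. The weight is a priority times $(1-\tau/T)(1-P^{\rm fa})$, where $T$ is the frame length. The inequalities are the power budget, the mask and the interference limit
$$\sum_k P^{\rm miss}_{q,k}(\tau,P^{\rm fa})\,|G_{q,k}|^2p_{q,k}\le I_q^{\max},$$
where $G_{q,k}$ is the channel to the primary receiver.

The missed detection probability decreases in both arguments. We may therefore round $\tau$ and $P^{\rm fa}$ upward to grids that contain their upper limits and on which $1-\tau/T$ and $1-P^{\rm fa}$ fall by factors of at least $1-\varepsilon$. This preserves the constraints and costs a factor $(1-\varepsilon)^2$, so finite lists suffice.

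### 2.2 The transmission phase

We normalize the noise power and the peak power to 1. The unit of length is the distance at which peak power is received at the noise level. Fix a path-loss exponent $\alpha>\nu$. With direct gains $h_{q,k}$,
$$\mathrm{SINR}_{q,k}=\frac{h_{q,k}\,p_{q,k}}{1+\sum_{q'\ne q}p_{q',k}\,|s_{q'}-r_q|^{-\alpha}} .$$
For a fixed $\eta\in(0,1]$ we assume:

- **(A1)** $\eta\le h_{q,k}\le l_q^{-\alpha}/\eta$;
- **(A2)** $(\eta,\dots,\eta)\in\mathcal P_q(z)$ for every setting $z$.

In the classical model, $h_{q,k}=l_q^{-\alpha}$ and $\mathcal P_q=[0,1]^N$. There the assumptions say only that each link, alone and at peak power, has signal-to-noise ratio at least $\eta$.

## 3 System Design

### 3.1 The network problem

The problem is
$$\text{maximize }\ \sum_q w_q(z_q)\sum_k\log(1+\mathrm{SINR}_{q,k})\quad\text{subject to } p_q\in\mathcal P_q(z_q). \tag{P}$$

**Theorem 1.** *Fix $\nu$, $\alpha>\nu$, $N$, $\eta$ and $\varepsilon>0$. Under (A1) and (A2), a deterministic algorithm finds a feasible point of (P) with at least $1-\varepsilon$ times the optimal value, in time polynomial in the input length.*

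*Proof.* See Appendix B. ∎

### 3.2 A unified formulation

We reduce (P) to a discrete problem. Each user has a finite list of *modes*. A mode consists of a value $v\ge0$ and, for each carrier, a *demand* $a_k\in[0,1]$ and a *cap* $P_k\in[\eta,1]$. At least one demand is positive. A demand is an SINR target divided by the direct gain. We require
$$l_q\le\Lambda\,a_k^{1/\alpha}\quad\text{whenever }a_k>0, \tag{1}$$
for a fixed $\Lambda\ge1$.

A *selection* assigns modes to some of the users and silences the rest. It is *achievable* if some powers within the caps satisfy
$$p_{q,k}\ge a_{q,k}\Big(1+\sum_{q'\ne q}p_{q',k}|s_{q'}-r_q|^{-\alpha}\Big).$$

**Theorem 2.** *Fix $\nu$, $\alpha>\nu$, $N$, $\eta$, $\Lambda$ and $\varepsilon>0$. In polynomial time one can find a selection whose value is at least $1-\varepsilon$ times that of every achievable selection, together with powers within the caps that meet all its demands multiplied by $1-\varepsilon$.*

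*Proof.* See Section 5.2. ∎

**Corollary 3.** *Consider one carrier, $h_q=l_q^{-\alpha}$, unrestricted powers, arbitrary weights and SINR thresholds $\beta_q\ge\eta$. In polynomial time one can find a set of links that meet their thresholds simultaneously and have at least $1/4-\varepsilon$ times the largest possible weight.*

*Proof.* See Appendix E. ∎

## 4 Solution Analysis

From now on $\varepsilon\le1/20$ and $\theta=1-\varepsilon$. The letter $C$ denotes constants that depend only on $\nu,\alpha,\varepsilon,\Lambda$.

### 4.1 Feasibility and minimal powers

Fix one carrier. Consider links $i$ with terminals in a metric space with metric $D$, and demands $a_i>0$. The *radius* of link $i$ is $\rho_i=a_i^{1/\alpha}$. Put $g(x,y)=D(x,y)^{-\alpha}$, except that $g(s_i,r_i)=0$.

The demands are *feasible* if some $p>0$ satisfies $p_i\ge a_i\sum_jp_j\,g(s_j,r_i)$ for all $i$. By the Perron–Frobenius theorem, this says that the matrix $(a_i\,g(s_j,r_i))$ has spectral radius at most 1. Feasibility is therefore preserved when links are removed, and when all transmitters are exchanged with their receivers.

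When the spectral radius is below 1, the equations
$$p_i=a_i\Big(1+\sum_jp_j\,g(s_j,r_i)\Big)$$
have a unique solution, given by the Neumann series. We call it the vector of *minimal powers*. It increases with $a$, and it lies below every nonnegative $p$ that satisfies these relations with "$\ge$" [16].

A metric is *$\nu$-dimensional* if, for $0<r\le R$, every ball of radius $R$ is covered by $C_0(R/r)^\nu$ sets of diameter at most $r$. Here $C_0$ is a sufficiently large constant depending only on $\nu$.

### 4.2 Structure of nearly optimal solutions

The analysis has three steps. Step 1 bounds the power density and removes very small SINRs. Step 2 proves the locality theorem. Step 3 constructs a tree-like metric to which that theorem applies.

#### Step 1: Power density and small SINRs

**Lemma 4.** *Let the metric be $\nu$-dimensional and let $a$ be feasible. Suppose $\rho_i\le\rho$ and $D(s_i,r_i)\le\Lambda\rho$ for all $i$. Then the minimal powers for $\theta a$ satisfy $\sum_{s_i\in A}p_i\le C\rho^\alpha$ for every set $A$ of diameter at most $\rho$.*

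*Proof.* See Appendix A. ∎

**Proposition 5.** *Consider a feasible point of (P), and caps $P_{q,k}\ge\eta'>0$ with $p_q\le P_q\in\mathcal P_q(z_q)$. There are powers within these caps for which every SINR is zero or at least $\beta_1$, and whose value is smaller by at most $O(\varepsilon)$ times the optimum of (P). The constant $\beta_1>0$ depends only on $\nu,\alpha,N,\eta,\eta',\varepsilon$.*

*Proof.* See Appendix B. ∎

#### Step 2: Locality of power control

**Theorem 6.** *For every $\Lambda\ge1$, $\varepsilon$ and $\xi>0$ there are $K>\Lambda$ and $\chi\in(0,1/3)$ with the following property. Consider links in $\mathbb R^\nu$ with $l_i\le\Lambda\rho_i$. Let $\tilde D$ be a $\nu$-dimensional metric on their terminals such that $\tilde D(x,y)\ge|x-y|$ always, and*
$$\tilde D(x,y)\le(1+\chi)|x-y|\quad\text{if $x$ is a terminal of link $i$ and }|x-y|<K\rho_i. \tag{2}$$
*Suppose that $a$ is feasible for $\tilde D$. Then $\theta^6a$ has finite minimal powers $p$ in the Euclidean metric, and*
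$$\sum_i(p_i-\tilde p_i)^+\le\xi\sum_i\tilde p_i ,$$
*where $\tilde p$ is the vector of minimal powers for $\theta^2a$ in the metric $\tilde D$.*

*Proof.* See Appendix C. ∎

#### Step 3: A tree-like metric

Suppose all terminals lie in a bounded region. Put $R_t=4^{-t}R_0$, with $R_0$ a power of two.

A *hierarchy* has one box at level 0, the root. We choose the root so that all terminals lie at distance at least $R_0/4$ from its boundary. A box of level $t$ is a product of half-open intervals with lengths in $[R_t,3R_t]$ and endpoints in $(R_t/\Gamma)\mathbb Z$. Axis-parallel cuts divide it into boxes of level $t+1$.

The *radius* $\rho_q$ of a selected user is the least power of two with $\rho_q^\alpha\ge a_{q,k}$ for all $k$. For a constant $\delta>0$, the user is *visible* at level $t$ if $K\rho_q\ge\delta R_t/4$.

The last level $t^*$ is chosen so that no box holds two terminals and every mode is visible. Thus $t^*$ is polynomial in the input length. The integer $\Gamma$ is a power of two, larger than $t^*$ by a large constant factor.

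A selection obeys the *margin condition* if, for every terminal $x$ of a selected user $q$ and every box $B\ni x$ of any level $t$,
$$\operatorname{dist}(x,\partial B)\ge\min(\delta R_t,K\rho_q). \tag{3}$$
For distinct terminals let $u(x,y)=R_t$, where $t$ is the first level at which they lie in different boxes. Let $u(x,x)=0$, and define
$$\tilde D(x,y)=|x-y|+\kappa\,u(x,y),\qquad \kappa=\chi\delta .$$

**Proposition 7.** *Given $K$ and $\chi$, there are constants $\delta\le1/4$ and $M$ such that the following hold.*

*(a) For every hierarchy, $\tilde D$ is a $\nu$-dimensional metric. Under (3) it satisfies (2) on every carrier.*

*(b) Every achievable selection has a sub-selection, with at least $\theta$ times its value, that obeys (3) for some hierarchy. Moreover, each box contains terminals of at most $M$ selected users visible at its level.*

*Proof.* See Appendix D. ∎

### 4.3 Discussion on the conditions

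The lower bound in (A1) is necessary.

**Proposition 8.** *Without the condition $h_{q,k}\ge\eta$, problem (P) has no polynomial-time approximation scheme unless P = NP. This holds already for one carrier, $\mathcal P_q=[0,1]$, $h_q=l_q^{-\alpha}$ and terminals on a line.*

*Proof.* See Appendix E. ∎

The number of carriers has to be fixed only because budgets and sensing settings couple them. If there is no sensing and the only constraints are masks, (P) separates over carriers and $N$ may be arbitrary.

## 5 Algorithms

### 5.1 A bounded region

**Proposition 9.** *In polynomial time one can find a hierarchy, a selection obeying (3), and powers within the caps such that*
$$p_{q,k}\ge\theta^4a_{q,k}\Big(1+\sum_{q'\ne q}p_{q',k}\tilde D(s_{q'},r_q)^{-\alpha}\Big). \tag{4}$$
*The value of this selection is at least $\theta$ times that of every achievable selection.*

*Proof.* The *pixels* of level $t$ are the cubes of the grid $\mu R_t\mathbb Z^\nu$, where the constant $\mu$ is a small power of two. Pixels of successive levels are nested, and a box meets a bounded number of pixels of its level.

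For terminals $x,y$ first separated at level $t$, let
$$\hat g(x,y)=(|x'-y'|+\kappa R_t)^{-\alpha},$$
where $x',y'$ are the centers of their pixels of level $t$. For small $\mu$ we have $\theta\le\hat g\,\tilde D^{\alpha}\le1/\theta$. In the following, interference is computed with $\hat g$.

*States.* A state of a box $B$ of level $t$ has four parts. Parts 2–4 are kept for each carrier.

1. A list of at most $M$ users with a terminal in $B$, each with a mode that is visible at level $t$ and with $N$ powers. A power is zero if its demand is zero, and is otherwise a power of $\theta$ in $[\theta a_k,P_k]$. The listed terminals in $B$ satisfy (3) for $B$.
2. For each pixel, an upper bound on the total power of the unlisted transmitters of $B$ in that pixel.
3. For each pixel, an upper bound on the interference from outside $B$.
4. For each listed user with its receiver in $B$ and its transmitter outside, an upper bound on the interference from the other transmitters outside $B$.

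Each bound is zero or a power of $1+\varepsilon/(4t^*+4)$. The logarithms of the relevant values lie in a polynomial range, so a box has polynomially many states. There are also polynomially many boxes that contain a terminal, and polynomially many ways to divide each.

*Transitions.* States of $B$ and of its children are compatible if the following hold.

- A user listed in $B$ is listed, with the same data, in every child that contains one of its terminals. Any other user listed in a child is visible at level $t+1$ but not at level $t$.
- Part 2 of $B$ dominates the children's parts 2 plus the powers of the newly listed transmitters.
- Part 3 of a child dominates part 3 of $B$ plus the interference from the sibling boxes. The latter is computed from their parts 1 and 2.
- Part 4 of a child is checked in the same way, omitting the user's own transmitter. The check starts from part 4 of $B$ if that transmitter is outside $B$, and from part 3 otherwise.

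At the root, parts 3 and 4 are zero. A leaf whose terminal is the receiver of a listed user must satisfy $p_{q,k}\ge\theta^3a_{q,k}(1+I_k)$, where $I_k$ is its bound in part 4. Such a leaf earns the value of the mode. Dynamic programming from the leaves to the root finds the compatible family of largest value.

*Soundness.* A user that first becomes visible at level $t\ge1$ has $K\rho_q<\delta R_t$. By (3), the open ball of radius $K\rho_q>l_q$ about its terminal lies in the box. Hence both its terminals lie in that box, so it has a single mode and power vector, and (3) holds at all coarser levels too. By induction over the tree, all recorded bounds are valid. The test at the leaves then gives (4).

*Completeness.* Take the sub-selection and hierarchy of Proposition 7(b), and round the powers down to powers of $\theta$. Choose each bound as small as the rules allow. A contribution is rounded at most $2t^*+2$ times on its way to a receiver, which costs a factor at most $1/\theta$. Since $\hat g(x,y)\le|x-y|^{-\alpha}/\theta$, each $I_k$ is at most $\theta^{-2}$ times the original interference. All tests at the leaves therefore pass. ∎

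### 5.2 The whole network

Let $W$ be a large constant, fixed below, and let $m=\lceil\nu/\varepsilon\rceil$.

> **Algorithm 1.** Run (S.1)–(S.3) for $j=0,\dots,m-1$, and return the selection of largest value.
>
> **(S.1)** Partition space into cubes of side $mW$, translated by $jW(1,\dots,1)$. Silence the users whose transmitter is at distance less than $W/2$ from the boundary of a cube.
>
> **(S.2)** For each cube, apply Proposition 9 to the remaining users whose transmitter lies in it.
>
> **(S.3)** For each cube and carrier separately, assign the Euclidean minimal powers for $\theta^{12}a$.

*Proof of Theorem 2.* Each user is silenced in (S.1) for at most $\nu$ values of $j$. The value returned is therefore at least $\theta^2$ times that of every achievable selection.

Fix a cube and a carrier. By (4), the demands $\theta^4a$ are feasible for $\tilde D$. They satisfy (1) with $2\Lambda$ in place of $\Lambda$, and we apply Theorem 6 to them.

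The vector $\tilde p$ in that theorem lies below the powers in (4), so it respects the caps. All demands are at most 1, so Lemma 4 bounds $\sum_i\tilde p_i$ by a constant $C_W$. This constant depends on $W$ but not on $K,\chi,\delta$.

Choose $\xi=\varepsilon\eta/C_W$. The Euclidean minimal powers for $\theta^{10}a$ are then at most $P+\varepsilon\eta\le P/\theta$, where $P$ is the cap. Multiplying them by $\theta$ gives powers within the caps that meet $\theta^{11}a$. So the powers in (S.3) exist and respect the caps.

By Lemma 4, the powers in (S.3) total at most $C$ on every set of unit diameter, with $C$ independent of $W$. A receiver is at distance at least $W-\Lambda$ from the active transmitters of other cubes. Their interference is therefore at most $CW^{\nu-\alpha}$, and we fix $W$ so that this is at most $\varepsilon$. The demands $\theta^{13}a$ are then met in the whole network.

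The constants are chosen in the order $W$, $\xi$, $(K,\chi)$, $(\delta,M)$, $\mu$. Replacing $\varepsilon$ by $\varepsilon/13$ completes the proof. ∎

### 5.3 Discussion on the implementation

Irrational gains and values are needed only to inverse-polynomial relative accuracy. The resulting errors are absorbed by further factors $\theta$.

The signaling is local. For a given $j$, a user's decision depends only on the users in its own cube, whose side is a constant number of radio ranges. If $j$ is a shared random number, the guarantee holds in expectation and the cubes need no other coordination.

The degree of the polynomial grows very fast as $\varepsilon\to0$. The result determines what is approximable, and we do not propose Algorithm 1 as a practical method.

## 6 Conclusions

In geometric networks, the global optimum of joint sensing and power allocation can be approximated to any fixed accuracy in polynomial time, with no assumption that interference is weak. We have not treated the aggregate interference constraint of [1], fading on the cross channels, or budgets shared among an unbounded number of carriers. It also remains open whether the degree of the polynomial can be made independent of $\varepsilon$.

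## Appendix

## A Proof of Lemma 4

By scaling, assume $\rho=1$. Let $p>0$ witness feasibility. Put $J_i=p_i/a_i$, which is at least the interference at $r_i$. Fix a small $\sigma\in(0,1)$. For $L\ge\Lambda/\sigma$ define
$$\Phi_L(x)=\sum_jp_j\,(L+D(s_j,x))^{-\alpha},\qquad f_i^L=\frac{p_i}{\Phi_L(r_i)},\qquad y_i^L=\frac{J_i}{\Phi_L(r_i)} .$$
We will sum the vectors $f^L$ over several scales $L$ to get powers that meet the demands $\theta a$.

We use three facts.

- Since $a_i\le1$, we have $\Phi_L(r_i)\le J_i+p_i\le2J_i$. Hence $y_i^L\ge1/2$.
- The triangle inequality gives $\Phi_L(x)\le(1+D(x,x')/L)^\alpha\,\Phi_L(x')$.
- If $\operatorname{diam}A\le L$ and $s_i\in A$, then $\Phi_L(r_i)\ge(3L)^{-\alpha}\sum_{s_j\in A}p_j$. Hence
$$\sum_{s_i\in A}f_i^L\le(3L)^\alpha. \tag{5}$$

Split the interference $\sum_jf_j^L\,g(s_j,r_i)$ according to $d=D(s_j,r_i)$. In this paragraph, $C'$ depends only on $\nu$ and $\alpha$.

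- *Range $d\le\sigma L$.* Here $D(r_j,r_i)\le2\sigma L$, so this range contributes at most $(1+2\sigma)^\alpha y_i^L$.
- *Range $d>L/\sigma$.* Cover dyadic annuli by sets of diameter $L$ and use (5). This range contributes at most $C'\sigma^{\alpha-\nu}\le2C'\sigma^{\alpha-\nu}y_i^L$.
- *Range $\sigma L<d\le L/\sigma$.* By (5), this range contributes at most $C'\sigma^{-\alpha}$. By the second fact, it also contributes at most $(3/\sigma)^\alpha y_i^Lb_i^L$, where $b_i^LJ_i$ is the interference of $p$ from this range.

For the third range, use the first bound when $y_i^L\ge C'\sigma^{-\alpha-1}$ and the second otherwise. Its contribution is then at most $\sigma y_i^L+C_\sigma b_i^L$, where $C_\sigma$ depends only on $\sigma,\nu,\alpha$.

Now sum over the scales $L=\Lambda\sigma^{-2n+1}$, $n=1,\dots,n_0$. Their third ranges are disjoint, so $\sum_Lb_i^L\le1$. With $f=\sum_Lf^L$ we have $\sum_Ly_i^L=f_i/a_i\ge n_0/2$. Hence
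$$1+\sum_jf_j\,g(s_j,r_i)\le\Big((1+2\sigma)^\alpha+2C'\sigma^{\alpha-\nu}+\sigma+\frac{2(C_\sigma+1)}{n_0}\Big)\frac{f_i}{a_i}.$$
Choose $\sigma$ and then $n_0$ so that the bracket is at most $1/\theta$. The minimal powers for $\theta a$ then lie below $f$, and (5) gives the claim. ∎

## B Proofs of Proposition 5 and Theorem 1

### B.1 Proof of Proposition 5

Keep the sensing settings fixed, and treat each carrier separately. Let OPT be the optimum of (P). By (A1), all lengths are at most $\eta^{-2/\alpha}$.

Give each active user the demand equal to its power divided by its interference plus noise. These demands are feasible and at most 1. Replace the powers by the minimal powers for $\theta$ times these demands. Each SINR falls by the factor $\theta$, and by concavity each rate keeps at least the fraction $\theta$.

By Lemma 4, the total power in each unit cube is now at most a constant $C_1$. Write $J_q$ for the new interference plus noise, and $\beta_q=h_qp_q/J_q$. Let $\beta_0\le\varepsilon$ be chosen below.

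**Jammed users.** Call $q$ *jammed* if $h_qP_q/J_q<\beta_0$. Then $\beta_q<\beta_0p_q/\eta'$. The jammed users with transmitters in a unit cube $A$ therefore contribute at most $\beta_0C_1w(A)/\eta'$, where $w(A)$ is the largest weight of a user transmitting from $A$.

Divide the unit cubes into a constant number of classes, each a sparse sublattice. Within one class, activate the heaviest user of each cube at power $\eta$. If the sublattice is sparse enough, each of these users sees interference at most 1, and so has SINR at least $\eta^2/2$. Hence $\sum_Aw(A)$ is at most a constant times OPT.

Choose $\beta_0$ so small that the jammed users contribute at most $\varepsilon\,\mathrm{OPT}/N$, and silence them.

**Sampling.** Keep each remaining active user independently with probability $\pi_q=\min(1,\beta_q/\beta_0)$, at power $p_q/\pi_q$. If $\pi_q<1$, this power equals $\beta_0J_q/h_q\le P_q$.

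The expected interference plus noise at $r_q$ is at most $J_q$. The function $J\mapsto\log(1+S/J)$ is convex and decreasing for $S>0$. By Jensen's inequality, a kept user has expected rate at least
$$\log(1+\beta_q/\pi_q)\ge\log(1+\beta_0)\ge\beta_0/2 .$$
Also
$$\pi_q\log(1+\beta_q/\pi_q)\ge(1-\beta_0)\log(1+\beta_q).$$

Finally, silence the users whose realized SINR is below $\beta_1=\varepsilon\beta_0$. This helps the other users and costs at most a fraction $2\varepsilon$ of the expected value. Some outcome is at least as good as the expectation. Summing over carriers proves the proposition. ∎

### B.2 Proof of Theorem 1

Let $(z^*,p^*)$ be optimal. The vector $\theta p_q^*+\varepsilon(\eta,\dots,\eta)$ lies in $\mathcal P_q(z_q^*)$ by convexity. Round its entries down to powers of $\theta$ to obtain caps $P_q$.

These caps are at least $\eta'=\theta\varepsilon\eta$, and they dominate $\theta^2p_q^*$. The powers $\theta^2p^*$ have value at least $\theta^2\,\mathrm{OPT}$. Apply Proposition 5 to them, and round each positive SINR down to a power of $\theta$.

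This suggests the following modes for user $q$. A mode is specified by

- a setting $z$;
- a cap vector in $\mathcal P_q(z)$ whose entries are powers of $\theta$ in $[\eta',1]$;
- targets $\beta_k$, not all zero, each either zero or a power of $\theta$ in $[\theta\beta_1,h_{q,k}]$.

Its demands are $a_k=\beta_k/h_{q,k}$ and its value is $w_q(z)\sum_k\log(1+\beta_k)$.

There are polynomially many modes. By (A1), a positive demand satisfies $l_q^\alpha\le a_k/(\eta\theta\beta_1)$, so (1) holds with a constant $\Lambda$. We have just exhibited an achievable selection of value $(1-O(\varepsilon))\mathrm{OPT}$.

Theorem 2, with $\eta'$ in place of $\eta$, returns powers that are feasible for (P) and have value $(1-O(\varepsilon))\mathrm{OPT}$. Rescaling $\varepsilon$ completes the proof. ∎

## C Proof of Theorem 6

Number the links so that $\rho_1\le\rho_2\le\cdots$. Let $g$ and $\tilde g$ be the kernels of the Euclidean metric and of $\tilde D$. By (2), $\tilde D(s_i,r_i)\le2l_i\le2\Lambda\rho_i$. No constant $C$ below depends on $K$ or $\chi$.

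### C.1 Intermediate results

**Lemma 10.** *At most $C$ links of radius at least $\rho$ have a terminal in a given set of Euclidean diameter at most $\rho$. Consequently, for every point $x$,*
$$\sum a_i\,|x-y|^{-\alpha}\le CK^{\nu-\alpha}, \tag{6}$$
*where the sum is over the terminals $y$ of links $i$ with $\rho_i\le\rho$ and $|x-y|\ge K\rho$.*

*Proof.* Suppose $n$ such links have their transmitter in the set. Among them, let $i$ have the least power in a vector witnessing feasibility. By (2), the other $n-1$ transmitters are within $\tilde D$-distance $(2+2\Lambda)\rho_i$ of $r_i$. Feasibility gives $n-1\le(2+2\Lambda)^\alpha$. For receivers, reverse all links.

For (6), consider radii in $(2^{-j-1}\rho,2^{-j}\rho]$ and distances in $[2^nK\rho,2^{n+1}K\rho)$. There are at most $C(2^{n+j}K)^\nu$ such terminals, and each contributes at most $(2^{n+j}K)^{-\alpha}$. Sum over $n,j\ge0$. ∎

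Put $b=\theta^2a$ and $c=\theta^6a$. Represent the noise by a source $\infty$ with $g(\infty,\cdot)=\tilde g(\infty,\cdot)=1$. A *walk* from $x$ to $y$ through links $i_1,\dots,i_t$, where $t\ge0$, has weight
$$g(x,r_{i_1})\,c_{i_1}\,g(s_{i_1},r_{i_2})\cdots c_{i_t}\,g(s_{i_t},y).$$

Let $x$ be $\infty$ or the transmitter of a link with index above $m$. Let $y$ be the receiver of a link with index above $m$. Define $G_m(x,y)$ as the total weight of the walks from $x$ to $y$ through links with indices at most $m$. Put
$$\lambda_i=\sum_{n\ge0}\big(c_iG_{i-1}(s_i,r_i)\big)^n .$$
Classifying walks by their largest index gives
$$G_m(x,y)=g(x,y)+\sum_{i\le m}G_{i-1}(x,r_i)\,c_i\lambda_i\,G_{i-1}(s_i,y). \tag{7}$$

When $x$ and $y$ do not belong to the same link, put $H_m=G_m/g\ge1$. Define $\tilde G_m$, $\tilde\lambda_i$ and $\tilde H_m$ in the same way, using $\tilde g$ and $b$.

For $j>m$, define
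$$E_m(s_j)=1+\sum_{t\ge1}\ \sum_{i_1,\dots,i_t\le m}\tilde g(s_j,r_{i_1})\,\theta a_{i_1}\cdots\tilde g(s_{i_{t-1}},r_{i_t})\,\theta a_{i_t}.$$
Define $E_m(r_j)$ by the same formula in the reversed system.

**Lemma 11.** *We have $\tilde\lambda_i\le1/\varepsilon$, $E_m\le C$ and $\tilde H_m\le C$.*

*Proof.* All walk sums converge for $\tilde g$ and the demands $\theta a$. For these demands, the total weight of first returns to link $i$ is therefore below 1. Hence $b_i\tilde G_{i-1}(s_i,r_i)\le\theta$, which bounds $\tilde\lambda_i$.

Consider the system of links $1,\dots,m,j$ with demands $\theta a$. The minimal power of link $j$ is at least $\theta a_jE_m(r_j)$. By Lemma 4 with $\rho=\rho_j$, it is at most $Ca_j$. This bounds $E_m(r_j)$, and reversal bounds $E_m(s_j)$.

Clearly $\tilde H_m(\infty,y)\le E_m(y)$. Now let $x\neq\infty$, and take a walk through $t$ links. Its weight is $\theta^t$ times its weight for the demands $\theta a$. It consists of $t+1$ steps and $t$ links, and one of these has $\tilde D$-length at least $\tilde D(x,y)/(2t+1)$.

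- If it is a step, the factor of that step is at most $(2t+1)^\alpha\tilde g(x,y)$. What precedes it is a term of $E_m(x)$, and what follows it is a term of $E_m(y)$.
- If it is a link $i$, write its factor as $(\theta a_i)(\theta a_i)^{-1}(\theta a_i)$. The middle factor is at most $\theta^{-1}(2\Lambda(2t+1))^\alpha\tilde g(x,y)$. The two sides are again terms of $E_m(x)$ and $E_m(y)$.

In each case the two terms determine the walk. Therefore
$$\tilde H_m(x,y)\le2\,E_m(x)\,E_m(y)\,\sup_{t\ge0}\theta^{t-1}\big(2\Lambda(2t+1)\big)^\alpha\le C.\qquad∎$$

### C.2 Comparison of the two metrics

We prove by induction on $m$ that, for all admissible $x,y$ and all $j>m$,
$$H_m(x,y)\le\tilde H_m(x,y)/\theta,\qquad c_jG_m(s_j,r_j)\le b_j\tilde G_m(s_j,r_j)+\varepsilon^2. \tag{8}$$
Both inequalities hold for $m=0$.

Suppose they hold at all stages before $m$. Since $1-b_i\tilde G_{i-1}(s_i,r_i)\ge\varepsilon$, the second inequality gives $\lambda_i\le\tilde\lambda_i/\theta$ for $i\le m$. Dividing (7) by $g(x,y)$ gives
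$$H_m(x,y)=1+\sum_{i\le m}H_{i-1}(x,r_i)\,H_{i-1}(s_i,y)\,\lambda_i\,c_i\,T_i,\qquad T_i=\frac{g(x,r_i)\,g(s_i,y)}{g(x,y)} .$$
The same identity holds with tildes and with $b_i$ in place of $c_i$.

Call $i$ *good* if $T_i\le\tilde T_i/\theta$. Since $c_i=\theta^4b_i$, a good term is at most the corresponding term with tildes. Every other term is at most $Ca_iT_i$, by Lemma 11. We claim that
$$\sum_{i\text{ not good}}a_iT_i\le C\chi^{-\alpha}K^{\nu-\alpha}, \tag{9}$$
provided $\chi$ is small in terms of $\varepsilon$ and $\alpha$, and $K\ge\Lambda/\chi$.

Let $x=s_j$ and $y=r_{j'}$, and write
$$A=|x-r_i|,\qquad B=|s_i-y|,\qquad F=|x-y|,$$
so that $T_i=(F/AB)^\alpha$. Call $A$ *local* if $A<K\rho_j$, and $B$ *local* if $B<K\rho_{j'}$.

1. *Both are local.* By (2) and $\tilde D(x,y)\ge F$, we have $T_i\le(1+\chi)^{2\alpha}\tilde T_i$. So $i$ is good.

2. *$A$ is not local and $B\ge\chi F$.* Then $T_i\le\chi^{-\alpha}A^{-\alpha}$. These terms are bounded by (6) at $x$.

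3. *$A$ is not local and $B<\chi F$.* Then $l_i\le\Lambda A/K\le\chi A$. By the triangle inequality, both $F/A$ and $A/F$ are at most $(1+\chi)/(1-\chi)\le2$.

   If $B$ is not local, then $T_i\le2^\alpha B^{-\alpha}$, and these terms are bounded by (6) at $y$.

   If $B$ is local, the triangle inequality for $\tilde D$ gives
   $$\tilde D(x,r_i)\le\tilde D(x,y)+2B+2l_i\le(1+6\chi)\tilde D(x,y).$$
   Hence $\tilde T_i\ge\big((1+6\chi)(1+\chi)B\big)^{-\alpha}$, while $T_i\le\big(\frac{1+\chi}{1-\chi}\big)^\alpha B^{-\alpha}$. So $i$ is good.

The remaining case, where $A$ is local and $B$ is not, is symmetric to cases 2 and 3. If $x=\infty$, then $T_i=B^{-\alpha}$. In that case $i$ is good when $B$ is local, and is covered by (6) otherwise. This proves (9).

For large $K$ we conclude that $H_m\le\tilde H_m+\varepsilon\le\tilde H_m/\theta$.

For the second inequality in (8), use (7) with $x=s_j$ and $y=r_j$. If $A$ and $B$ are both local, the term of $i$ is at most its counterpart with tildes, as before. If $A\ge K\rho_j$, then $B\ge(K-2\Lambda)\rho_j\ge\rho_j$, so $c_j$ times the term is at most $Ca_iA^{-\alpha}$. The case $B\ge K\rho_j$ is symmetric. By (6), these terms total at most $CK^{\nu-\alpha}\le\varepsilon^2$ for large $K$. This completes the induction.

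### C.3 The powers

The minimal power $p_i$ is $c_i$ times the total weight of all walks from $\infty$ to $r_i$. Split each walk at its last visit to a link with index above $i$. This gives the triangular system $p=f+Up$, where
$$f_i=c_i\lambda_iG_{i-1}(\infty,r_i),\qquad U_{ij}=c_i\lambda_iG_{i-1}(s_j,r_i)\quad(j>i).$$
In particular, $p$ is finite. Likewise $\tilde p=\tilde f+\tilde U\tilde p$.

By (8), $f\le\tilde f$. By (8) and (2), $U_{ij}\le\tilde U_{ij}$ whenever $|s_j-r_i|<K\rho_j$. For the other pairs, $U_{ij}\le Ca_i|s_j-r_i|^{-\alpha}$. Thus $U\le\tilde U+V$ for a nonnegative matrix $V$ whose column sums are at most $CK^{\nu-\alpha}$, by (6). Therefore
$$p\le\tilde p+(I-\tilde U)^{-1}Vp .$$

Column $j$ of $(I-\tilde U)^{-1}$ has a 1 in position $j$. Its other entries are the powers that unit power at $s_j$ induces in the links with smaller index. Its sum is therefore at most $E_{j-1}(s_j)\le C$. Hence
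$$\|(p-\tilde p)^+\|_1\le CK^{\nu-\alpha}\big(\|\tilde p\|_1+\|(p-\tilde p)^+\|_1\big).$$
Taking $K$ large proves the theorem. ∎

## D Proof of Proposition 7

**(a)** Since $u$ is an ultrametric, $\tilde D$ is a metric. A $\tilde D$-ball of radius $R$ lies in a Euclidean ball of radius $R$. Cover that ball by $O((R/r)^\nu)$ sets of Euclidean diameter $r/2$.

Let $t$ be the least level with $\kappa R_{t+1}\le r/2$, or $t^*$ if there is none. Terminals in one box of level $t$ have $\kappa u\le r/2$. If $t\ge1$, then $R_t>r/2$, so each covering set meets a number of boxes of level $t$ that is bounded in terms of $\nu$. If $t=0$, there is only one box. Intersecting the covering sets with these boxes gives the required cover.

Now let $x$ be a terminal of a selected user $q$, and let $0<|x-y|<K\rho_q$. If $x$ and $y$ are first separated at level $t$, then (3) forces $|x-y|\ge\delta R_t$. Hence $\kappa u(x,y)\le\chi|x-y|$, which is (2).

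**(b)** Apply the first part of Lemma 10 on each carrier, with the Euclidean metric. For every constant $\zeta>0$, a box with sides at most $12R$ contains at most a constant number $M(\zeta)$ of terminals of selected users with $\rho_q\ge\zeta R$. Once $\delta$ is fixed, this gives the bound $M$.

We build a random hierarchy from the top. Consider a box to be divided, and let $R$ be the scale $R_t$ of its children. Each side has length in $[4R,12R]$. Divide it into at most five equal parts of length in $[1.5R,2.5R]$. Then move each division point by at most $R/4$ to a point of $(R/\Gamma)\mathbb Z$. The resulting lengths lie in $[R,3R]$, and each cut has at least $\Gamma/2$ possible positions.

Call a selected user *big* at this level if $\rho_q\ge\zeta R$. Forbid the positions within $\delta R$ of a terminal of a big user in the box. If $\delta\le1/(16M(\zeta))$ and $\Gamma\ge8M(\zeta)$, at least $\Gamma/4$ positions remain. Choose one of them uniformly.

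Remove a user that is not big if a cut passes within $K\rho_q$ of one of its terminals in the box. For one cut and one terminal, this has probability at most $8K\rho_q/R+4/\Gamma$. Summing over the cuts and over the levels at which the user is not big gives $O(K\zeta+t^*/\Gamma)$. This is at most $\varepsilon$ for small $\zeta$ and large $\Gamma/t^*$. So some outcome retains the fraction $\theta$ of the value.

Every face of a box of level $t$ lies on the boundary of the root or on a cut made at some level $t'\le t$. A retained terminal in the box is at distance at least $\min(\delta R_{t'},K\rho_q)$ from such a cut, and at least $R_0/4$ from the boundary of the root. This gives (3). ∎

## E Proofs of Corollary 3 and Proposition 8

**Corollary 3.** Put $a_q=\beta_ql_q^\alpha$. An optimal set of links is feasible for $a$. Keep each of its links independently with probability $1/2$. Then discard those whose interference exceeds $\theta^2$ times its former value.

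By Markov's inequality, each link survives with probability at least $\frac12\big(1-\frac1{2\theta^2}\big)$. So some set with $1/4-O(\varepsilon)$ times the optimal weight is feasible for $a/\theta^2$.

Feasibility does not depend on the unit of length. By Lemma 4, we can choose this unit so that all demands $a_q/\theta$ are at most 1 and the minimal powers of that set for $a/\theta$ are at most 1. Apply Theorem 2 with one mode per link, of demand $a_q/\theta$ and cap 1. Its output meets the demands $a$. Scaling all powers adapts it to any noise level. ∎

**Proposition 8.** Maximum directed cut has no polynomial-time approximation scheme unless P = NP [17]. Given a digraph with $m\ge2$ arcs, let $\gamma=m^{-2}$. Place the vertices on a line with spacing $Z\geq 4$, where $m(Z/2)^{-\alpha}\le\gamma$.

For each arc create a link of weight $l^\alpha$, where $l$ is its length. Put its transmitter within distance $\gamma^{2/\alpha}/2$ of the tail, and its receiver within the same distance of the head. At power $p$ and interference $I$, the weighted rate of a link lies between $(1-\gamma)p/(1+I)$ and $p/(1+I)$.

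Activating the arcs of a directed cut at full power earns at least $(1-\gamma)/(1+\gamma)$ per arc.

Conversely, given any powers, let $S$ be the set of vertices with an outgoing arc of power at least $\gamma$. An arc with its tail outside $S$ earns at most $\gamma$. An arc with its head in $S$ has $I\ge1/\gamma$, so it also earns at most $\gamma$. The total is therefore at most the number of arcs leaving $S$, plus $1/m$.

An approximation scheme for (P) would thus give one for maximum directed cut. ∎

## References

[1] G. Scutari and J.-S. Pang, "Joint sensing and power allocation in nonconvex cognitive radio games: Nash equilibria and distributed algorithms," *IEEE Trans. Inf. Theory*, vol. 59, 2013. arXiv:1212.6437.

[2] Z.-Q. Luo and S. Zhang, "Dynamic spectrum management: Complexity and duality," *IEEE J. Sel. Topics Signal Process.*, vol. 2, 2008.

[3] M. Hong and Z.-Q. Luo, "Signal processing and optimal resource allocation for the interference channel," arXiv:1206.5144, 2012.

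[4] Q. Shi, M. Razaviyayn, Z.-Q. Luo, and C. He, "An iteratively weighted MMSE approach to distributed sum-utility maximization for a MIMO interfering broadcast channel," *IEEE Trans. Signal Process.*, vol. 59, 2011.

[5] L. P. Qian, Y. J. Zhang, and J. Huang, "MAPEL: Achieving global optimality for a non-convex wireless power control problem," *IEEE Trans. Wireless Commun.*, vol. 8, 2009.

[6] M. Andrews and M. Dinitz, "Maximizing capacity in arbitrary wireless networks in the SINR model: Complexity and game theory," in *Proc. INFOCOM*, 2009.

[7] T. Kesselheim, "A constant-factor approximation for wireless capacity maximization with power control in the SINR model," in *Proc. SODA*, 2011.

[8] T. Kesselheim, "Approximation algorithms for wireless link scheduling with flexible data rates," in *Proc. ESA*, 2012.

[9] M. M. Halldórsson and T. Tonoyan, "How well can graphs represent wireless interference?" in *Proc. STOC*, 2015.

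[10] E. I. Ásgeirsson, M. M. Halldórsson, and T. Tonoyan, "Universal framework for wireless scheduling problems," in *Proc. ICALP*, 2017.

[11] D. S. Hochbaum and W. Maass, "Approximation schemes for covering and packing problems in image processing and VLSI," *J. ACM*, vol. 32, 1985.

[12] T. Erlebach, K. Jansen, and E. Seidel, "Polynomial-time approximation schemes for geometric intersection graphs," *SIAM J. Comput.*, vol. 34, 2005.

[13] S. Arora, "Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems," *J. ACM*, vol. 45, 1998.

[14] L. Greengard and V. Rokhlin, "A fast algorithm for particle simulations," *J. Comput. Phys.*, vol. 73, 1987.

[15] M. Frazier, F. Nazarov, and I. E. Verbitsky, "Global estimates for kernels of Neumann series and Green's functions," *J. London Math. Soc.*, vol. 90, 2014.

[16] R. D. Yates, "A framework for uplink power control in cellular radio systems," *IEEE J. Sel. Areas Commun.*, vol. 13, 1995.

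[17] J. Håstad, "Some optimal inapproximability results," *J. ACM*, vol. 48, 2001.
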